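\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\card}[1]{|{#1}|}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\ego}{\underset{\sim}{\bA}}
\newcommand{\res}{\mathbin{\restriction}}
\DeclareMathOperator{\QVar}{\mathbf{QVar}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Full dualizability of finite Abelian algebras]{A short proof that finite Abelian algebras are fully dualizable}
\author{Claude}
\date{Autonomous unpublished manuscript}


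\begin{abstract}
Bentz, Gillibert and Sequeira proved that finite Abelian algebras in congruence-modular varieties are fully, and even strongly, dualizable. We derive their theorem from the definitions and a single lemma on characters of Abelian groups, obtaining dualizability along the way. If the group underlying the algebra has rank $d$, then the compatible partial operations of arity at most $\max\set{3,d^2+1}$ yield a strong duality and generate the enriched partial hom-clone. This confirms their conjecture that a polylogarithmic arity suffices.
\end{abstract}

\maketitle

\section{Introduction}

A duality recovers an algebra from a space of homomorphisms. The model case is Pontryagin duality, in which an Abelian group is recovered from the compact group of its characters. In a natural duality the place of the circle is taken by a finite algebra $\bA$, together with a topological structure $\ego$ on the same set, called an alter ego. The algebra $\bA$ is dualizable if, for a suitable alter ego, every member of the quasivariety generated by $\bA$ can be recovered from its homomorphisms into $\bA$. It is fully dualizable if, at the same time, every closed substructure of a power of $\ego$ can be recovered from its morphisms into $\ego$. The second property does not follow from the first \cite{HW}.

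Bentz and Mayr \cite[Problem 6.1]{BM} asked whether finite Abelian algebras in congruence-modular varieties are dualizable. Positive answers were given by Gillibert \cite{Gil} and, independently, by Kearnes and Szendrei \cite{KS}. Bentz, Gillibert and Sequeira then established the following result, for which we give a new proof.

\begin{theorem}[\cite{BGS}]\label{T:main}
Every finite Abelian algebra that generates a congruence-modular variety is fully dualizable.
\end{theorem}

We also recover the three refinements obtained in \cite{BGS}: the duality is strong, the alter ego has finite type, and the enriched partial hom-clone is finitely generated. For $\card A=p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, the arity bound of \cite{BGS} involves the factor $p_1^{\alpha_1^4}\cdots p_k^{\alpha_k^4}$. Ours is $\max\set{3,d^2+1}$, where $d\le\max_i\alpha_i$ is the rank of the underlying group. For $\card A\ge3$ this is at most $(\log_2\card A)^3$, which proves the conjecture stated after Problem~3 of \cite{BGS}.

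The core of \cite{BGS} is a factorization of partial homomorphisms through subpowers of bounded dimension \cite[Theorem 5.3]{BGS}. It builds on Gillibert's factorization of total homomorphisms through terms in $x-y+z$ \cite[Lemma 5.7]{Gil}. To reach it, the authors pass to a variety of modules, study homomorphisms that admit no proper extension, and bound the resulting quotients. Strong dualizability then follows from the dualizability theorem of \cite{Gil} and a criterion of Lampe, McNulty and Willard \cite{LMW}.

We keep the idea of a bounded factorization, but carry it out in Abelian groups. A homomorphism into $\bA$ is determined by $d$ characters, and characters always extend. The other operations of $\bA$ need no attention, because whenever a homomorphism factors through a surjective homomorphism, the factor is again a homomorphism. Thus no rings, congruences or maximal extensions appear. Moreover, we factor directly on the dual spaces, finite or not. A single use of compactness then does the work of both the criterion of \cite{LMW} and the Duality Compactness Theorem of Willard and Z\'adori \cite{Wi,Za}, on which \cite{Gil} and \cite{KS} rely. Beyond the definitions, we quote only the affine description of Abelian algebras and textbook facts about characters.

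Section~\ref{S:basics} fixes the terminology. Section~\ref{S:characters} contains the lemma on characters, and Section~\ref{S:duality} deduces the main theorem and its refinements. We end with an example in Section~\ref{S:example} and two questions in Section~\ref{S:problems}. Our conventions for natural dualities are those of \cite{CD}.

\section{Basic concepts}\label{S:basics}

Algebras are nonempty, and $\QVar(\bA)$ is the class of isomorphic copies of subalgebras of powers of $\bA$. Operations on functions and on tuples are computed pointwise.

By a theorem of Herrmann (see \cite[Corollary 5.9]{FM}), an Abelian algebra $\bA$ in a congruence-modular variety is \emph{affine}: its universe carries an Abelian group $\langle A;+\rangle$ for which
\[
t(x,y,z)=x-y+z
\]
is a term function of $\bA$ and also a homomorphism $\bA^3\to\bA$. For the rest of the paper we fix a finite affine algebra $\bA$ and such a group. We let $d$ be its \emph{rank}, the least number of summands in a decomposition of $\langle A;+\rangle$ as a direct sum of cyclic groups.

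A nonempty subset $B$ of an Abelian group that is closed under $x-y+z$ is a coset of the subgroup $B-B$. If a map $h\colon B\to A$ preserves this operation, then $\lambda(b-b')=h(b)-h(b')$ defines a group homomorphism $\lambda\colon B-B\to A$.

A \emph{character} of an Abelian group $G$ is a homomorphism $G\to\QZ$, and $\widehat G$ is the group of all characters. Embedding each cyclic summand of $A$ in $\QZ$, we obtain characters $\chi_1,\dots,\chi_d$ of $A$ such that
\begin{equation}\label{E:separate}
\chi_1(a)=\dots=\chi_d(a)=0\quad\Longrightarrow\quad a=0\,.
\end{equation}
We recall three standard facts.

\begin{lemma}\label{L:standard}
Let $G$ be an Abelian group and $H$ a subgroup.
\begin{enumerate}
\item Every character of $H$ extends to $G$.
\item If $f\in G\setminus H$, then some character of $G$ vanishes on $H$ but not at $f$.
\item If $G$ is finite, then the only subgroup of $\widehat G$ that separates the points of $G$ is $\widehat G$ itself.
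\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\QZ$ is divisible. For (2), extend a nonzero character of the cyclic group generated by $f+H$ to $G/H$. If $K\le\widehat G$ separates the points of the finite group $G$, then $G$ embeds in $\widehat K$. Hence $\card{\widehat G}=\card G\le\card{\widehat K}=\card K$, which gives (3).
\end{proof}

A \emph{compatible partial operation} of arity $n\ge0$ is a homomorphism from a subalgebra of $\bA^n$ to $\bA$. The nullary ones correspond to the one-element subalgebras of $\bA$. Together, the compatible partial operations form the \emph{enriched partial hom-clone} of $\bA$. Our alter ego is
\[
\ego=\langle A;\cP,\tau\rangle\,,
\]
where $\tau$ is the discrete topology and $\cP$ is the finite set of all compatible partial operations of arity at most $\max\set{3,d^2+1}$. Note that $t\in\cP$.

Let $S$ be a nonempty set. An operation $k\in\cP$ with domain $C\subseteq A^n$ acts coordinatewise on $A^S$. It is defined at $(x_1,\dots,x_n)$ exactly when $(x_1(s),\dots,x_n(s))\in C$ for all $s\in S$. A \emph{closed substructure} of $\ego^S$ is a topologically closed subset $X$, possibly empty, that is closed under all $k\in\cP$. A \emph{morphism} is a continuous map that preserves the domains and the values of all $k\in\cP$. The projections $\pi_s\colon X\to A$, $x\mapsto x(s)$, are morphisms.

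The morphisms $X\to\ego$ form a subalgebra $E(X)$ of $\bA^X$. For $\bC\in\QVar(\bA)$, the set $D(\bC)=\Hom(\bC,\bA)$ is a closed substructure of $\ego^C$. As for any alter ego, the evaluation maps
\begin{align*}
e_{\bC}&\colon\bC\to E(D(\bC))\,, & e_{\bC}(c)(x)&=x(c)\,,\\
\varepsilon_X&\colon X\to D(E(X))\,, & \varepsilon_X(x)(f)&=f(x)
\end{align*}
are embeddings \cite[Chapter 1]{CD}. Indeed, the homomorphisms into $\bA$ separate the points of $\bC$, and the morphism $h\mapsto(h(\pi_s))_{s\in S}$ undoes $\varepsilon_X$.

\begin{definition}[see \cite{CD}]
The alter ego $\ego$ yields a \emph{duality} if every $e_{\bC}$ is surjective. The duality is \emph{full} if every $\varepsilon_X$ is surjective as well. It is \emph{strong} if every closed substructure $X$ of a power $\ego^S$ is \emph{term-closed}, that is, $X$ contains each $y\in A^S$ such that any two $S$-ary term functions of $\bA$ that agree on $X$ also agree at $y$.
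\end{definition}

\section{Factoring characters}\label{S:characters}

In this section only the group $\langle A;+\rangle$ matters. Let $X$ be a nonempty, topologically closed subset of a power $A^S$, and assume that $X$ is closed under $t$. Denote by $G_X$ the set of all continuous maps $X\to A$ that preserve $t$. It is a subgroup of $A^X$. Since it has finite exponent, its finitely generated subgroups are finite.

The next lemma says that a character of $G_X$ depends on only $d+1$ points of $X$. It is a variant of Pontryagin's theorem for the compact group $X$ with neutral element $x_0$, and we prove it directly.

\begin{lemma}\label{L:key}
Let $x_0\in X$, and let $\chi$ be a character of $G_X$. There are $x_1,\dots,x_d\in X$ such that $\chi(f)=0$ for every $f\in G_X$ that vanishes at $x_0,x_1,\dots,x_d$.
\end{lemma}

\begin{proof}
Put $G_0=\setm{f\in G_X}{f(x_0)=0}$. Each $\vec x=(x_1,\dots,x_d)\in X^d$ gives a character of $G_0$, namely
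\[
\psi_{\vec x}(f)=\chi_1(f(x_1))+\dots+\chi_d(f(x_d))\,.
\]
It suffices to find $\vec x$ such that $\chi$ agrees with $\psi_{\vec x}$ on $G_0$.

The characters $\psi_{\vec x}$ form a group, because $\psi_{(x_0,\dots,x_0)}=0$ and
\[
\psi_{\vec x}-\psi_{\vec y}+\psi_{\vec z}=\psi_{t(\vec x,\vec y,\vec z)}\,.
\]
This group separates the points of $G_0$. Indeed, if $f(x)\ne0$, then $\chi_j(f(x))\neq0$ for some $j$ by \eqref{E:separate}, so $\psi_{\vec x}(f)\ne0$ for the tuple with $x$ in position $j$ and $x_0$ elsewhere. By Lemma~\ref{L:standard}(3), on each finite subgroup of $G_0$ the character $\chi$ agrees with some $\psi_{\vec x}$. Hence the sets
\[
\setm{\vec x\in X^d}{\psi_{\vec x}(f)=\chi(f)}\,,\qquad f\in G_0\,,
\]
have the finite intersection property. They are closed, as each $f$ is continuous. Since $X^d$ is compact, they have a common point.
\end{proof}

For $\vec x=(x_1,\dots,x_n)\in X^n$, $f\in G_X$ and $B\subseteq G_X$, we write
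\[
f(\vec x)=(f(x_1),\dots,f(x_n))\qquad\text{and}\qquad B(\vec x)=\setm{b(\vec x)}{b\in B}\subseteq A^n\,.
\]

\begin{corollary}\label{C:factor}
Let $B$ be a nonempty subset of $G_X$ that is closed under $t$.
\begin{enumerate}
\item If $f\in G_X\setminus B$, then $f(\vec x)\notin B(\vec x)$ for some $\vec x\in X^{d+1}$.
\item If $h\colon B\to A$ preserves $t$, then there are $\vec x\in X^{d^2+1}$ and a map $k\colon B(\vec x)\to A$ such that $h(b)=k(b(\vec x))$ for all $b\in B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $x_0\in X$, and let $H=B-B$.

(1) The set $f-B$ is a coset of $H$ other than $H$. By Lemma~\ref{L:standard}(2), there is a character $\chi$ of $G_X$ with $\chi(f-b)\ne0$ for all $b\in B$. Take $\vec x=(x_0,\dots,x_d)$ from Lemma~\ref{L:key}. Then $f(\vec x)\ne b(\vec x)$ for all $b\in B$.

(2) Let $\lambda\colon H\to A$ be the group homomorphism with $\lambda(b-b')=h(b)-h(b')$. Extend each of the $d$ characters $\chi_i\circ\lambda$ to $G_X$, and apply Lemma~\ref{L:key} to the extensions. Let $\vec x$ list $x_0$ and the $d^2$ points so obtained. If $b,b'\in B$ and $b(\vec x)=b'(\vec x)$, then $\chi_i(\lambda(b-b'))=0$ for all $i$, so $h(b)=h(b')$ by \eqref{E:separate}. Thus $k$ is well defined.
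\end{proof}

\section{The strong duality}\label{S:duality}

We now bring back the operations of $\bA$. The two parts of Corollary~\ref{C:factor} give the two halves of the duality.

\begin{theorem}\label{T:represent}
Let $X$ be a closed substructure of $\ego^S$, and let $\bB$ be the subalgebra of $\bA^X$ generated by the projections $\pi_s$, $s\in S$.
\begin{enumerate}
\item $E(X)=\bB$.
\item For every homomorphism $h\colon\bB\to\bA$ there is $z\in X$ such that $h(b)=b(z)$ for all $b\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X=\emptyset$, then $\bA^X$ has one element and (1) is clear. In this case there is no $h$ as in (2), since its image would be a nullary member of $\cP$ and would force $X\ne\emptyset$.

Assume that $X\ne\emptyset$. As $t\in\cP$, the set $X$ is closed under $t$, and $B\subseteq E(X)\subseteq G_X$. As $t$ is a term function, $B$ is closed under $t$ and homomorphisms $\bB\to\bA$ preserve $t$. So Corollary~\ref{C:factor} applies.

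For $\vec x\in X^n$, the map $b\mapsto b(\vec x)$ is a homomorphism from $\bB$ onto a subalgebra $\bB(\vec x)$ of $\bA^n$. This subalgebra contains $\pi_s(\vec x)=(x_1(s),\dots,x_n(s))$ for every $s\in S$. Consequently,
\begin{equation}\label{E:defined}
\text{if $n\le d^2+1$, each $k\in\Hom(\bB(\vec x),\bA)$ lies in $\cP$ and is defined at $\vec x$.}
\end{equation}

(1) Let $f\in E(X)$ and $\vec x\in X^{d+1}$. Apply \eqref{E:defined} to the first projection $\bB(\vec x)\to\bA$. Since $f$ preserves the domain of this partial operation, $f(\vec x)\in B(\vec x)$. As $\vec x$ was arbitrary, $f\in B$ by Corollary~\ref{C:factor}(1).

(2) Take $\vec x$ and $k$ from Corollary~\ref{C:factor}(2). The map $k$ is a homomorphism, because its composite with the surjective homomorphism $\bB\to\bB(\vec x)$ is the homomorphism $h$. By \eqref{E:defined}, $z=k(\vec x)$ is defined and belongs to $X$. For each $s\in S$,
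\[
\pi_s(z)=k(\pi_s(\vec x))=h(\pi_s)\,.
\]
So the homomorphisms $h$ and $b\mapsto b(z)$ agree on the generators of $\bB$, and are therefore equal.
\end{proof}

Theorem~\ref{T:main} is contained in the following statement.

\begin{theorem}\label{T:strong}
Let $\bA$ be a finite affine algebra whose underlying group has rank $d$. The alter ego $\ego$, formed by the compatible partial operations of arity at most $\max\set{3,d^2+1}$, yields a full and strong duality on $\QVar(\bA)$.
\end{theorem}

\begin{proof}
Let $\bC\in\QVar(\bA)$, and take $S=C$ and $X=D(\bC)$. The projections $\pi_c=e_{\bC}(c)$ already form a subalgebra of $\bA^X$, so $e_{\bC}$ is surjective by Theorem~\ref{T:represent}(1).

Now let $X$ be any closed substructure of a power $\ego^S$. The two parts of Theorem~\ref{T:represent} together say that $\varepsilon_X$ is surjective. Hence the duality is full.

Finally, let $y\in A^S$ be such that term functions that agree on $X$ agree at $y$. The elements of $\bB$ are the restrictions to $X$ of the $S$-ary term functions $\sigma$, so $h(\sigma\res X)=\sigma(y)$ defines a homomorphism $\bB\to\bA$. The point $z\in X$ given by Theorem~\ref{T:represent}(2) satisfies $z(s)=h(\pi_s)=y(s)$ for all $s$. Thus $y\in X$, and the duality is strong.
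\end{proof}

The proof of Theorem~\ref{T:represent}(1) uses only that $f$ is continuous and preserves $t$ and the subalgebras of $\bA^{d+1}$. Hence $t$ and the compatible relations of arity $d+1$ suffice to dualize $\bA$. The corresponding arity in \cite{Gil} is $1+\max_i\alpha_i^3$.

The result of \cite{BGS} on clones is not needed above, but it is another instance of Corollary~\ref{C:factor}.

\begin{corollary}\label{C:clone}
Every compatible partial operation of $\bA$ is a composition of projections and members of $\cP$. In particular, the enriched partial hom-clone of $\bA$ is finitely generated.
\end{corollary}

\begin{proof}
Let $\bC\le\bA^n$ with $n\ge1$, and let $h\colon\bC\to\bA$ be a homomorphism. Put $S=A^n$, and let $X\subseteq A^S$ be the finite set of $n$-ary term functions of $\langle A;t\rangle$. Each $p\in X$ is a homomorphism $\bA^n\to\bA$, and $X$ contains the $n$ coordinate projections. Therefore $a\mapsto\pi_a$ is an injective, $t$-preserving map $A^n\to G_X$. We apply Corollary~\ref{C:factor} to the image of $C$, noting that $\pi_a(\vec p\,)=\vec p(a)$ for every tuple $\vec p$ from $X$.

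Part (2) gives $\vec p\in X^{d^2+1}$ and $k\colon\vec p(C)\to A$ such that $h=k\circ\vec p$ on $C$. As before, $k$ is a homomorphism, so $k\in\cP$. Let $a_1,\dots,a_m$ list $A^n\setminus C$. Part (1) gives $\vec q_i\in X^{d+1}$ with $\vec q_i(a_i)\notin\vec q_i(C)$. Let $r_i\in\cP$ be the first projection restricted to the subalgebra $\vec q_i(C)$. Then $r_i\circ\vec q_i$ is defined on $C$ but not at $a_i$. Hence, with $\pi$ the first projection $A^{m+1}\to A$, the composition
\[
\pi(k\circ\vec p,\ r_1\circ\vec q_1,\ \dots,\ r_m\circ\vec q_m)
\]
has domain exactly $C$ and equals $h$.
\end{proof}

\section{Example}\label{S:example}

The test case treated in \cite[Section 6]{BGS} is the local ring $\mathbb{F}_2[x,y]/(x^2,xy,y^2)$, regarded as a module over itself. For this module, the general theorem of \cite{BGS} gives a strong duality with partial operations of arity $702\cdot2^{81}+46$, and a separate computation there lowers the arity to $136$. The additive group is $\mathbb{Z}_2^3$, so $d=3$, and Theorem~\ref{T:strong} gives arity $10$. For a duality that need not be full, $t$ and the compatible relations of arity $4$ are enough, where the bound of \cite{Gil} is $28$.

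\section{Problems}\label{S:problems}

The square in our bound arises because each of $d$ characters is allowed its own $d$ points. We do not know whether this can be avoided.

\begin{problem}
Does every finite affine algebra whose group has rank $d$ admit a strong duality given by partial operations of arity $O(d)$?
\end{problem}

The dualizability theorem of \cite{KS} covers many non-Abelian algebras, and its proof works with modules attached to Abelian congruences.

\begin{problem}
Can Lemma~\ref{L:key} be adapted to the classes of an Abelian congruence, so as to give strong dualities for the algebras of \cite[Theorem 1.1]{KS}?
\end{problem}

\end{document}
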